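# The First Failure of Borg's Conjecture on Intersecting Integer Partitions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Two integer partitions $t$-intersect if they have at least $t$ common parts. Among the partitions of $n$ into $k$ parts, those with at least $t$ ones form a $t$-intersecting family, called the star. Borg proved that the star is a largest such family when $n\le 2k-t+1$. Person and Schweser disproved his conjecture on its optimality by examples with $n=\lfloor tk^2/3\rfloor$. We locate the least $n$ for which the star is not largest, uniformly in $t$ and with an error of $O(\sqrt{k-t})$. For $t=1$ it is
$$(3.376\ldots)\,k+(0.486\ldots)\sqrt k\,\log k+O(\sqrt k),$$
where both constants come from a dilogarithm equation. Below this window the star is the only largest family. Above it, the star is not largest for any $n\le k+(k-t)^2$. We also find the threshold for the existence of an injection from the partitions of $m$ to the partitions of $N$ under which no partition shares a part with its image.

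**Keywords:** integer partition, intersecting family, Erdős–Ko–Rado theorem, injection, dilogarithm.

**AMS Classifications:** 05A17, 05D05, 11P82.

## 1. Introduction

This paper determines where the Erdős–Ko–Rado property first breaks down for partitions with a given number of parts. Let $\mathcal P(n)$ be the set of partitions of $n$, let $p(n)=|\mathcal P(n)|$, and let $\mathcal P(n,k)$ be the set of partitions of $n$ with exactly $k$ parts. Following Borg [2], we say that two partitions *$t$-intersect* if they have at least $t$ parts in common, counted with multiplicity. A family is *$t$-intersecting* if any two of its members $t$-intersect.

The *star* $\mathcal S_t(n,k)$ consists of the members of $\mathcal P(n,k)$ with at least $t$ parts equal to $1$. We call it *optimal* if no $t$-intersecting subfamily of $\mathcal P(n,k)$ is larger. For example, $\mathcal S_1(8,3)$ has three members and is not optimal, because
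$$(5,2,1),\quad (4,3,1),\quad (4,2,2),\quad (3,3,2)$$
intersect in pairs. Borg conjectured that the star is optimal apart from exceptional parameters, and he proved this at both ends of the range of $n$.

**Theorem 1.1** (Borg [2]). *For $k>t\ge1$, the star is optimal if $k\le n\le 2k-t+1$ or $n\ge 3tk^5$.*

Person and Schweser lowered the second bound and showed that the conjecture is false.

**Theorem 1.2** (Person and Schweser [8]). *Fix $A>24$ and let $k$ be sufficiently large. The star is optimal if $1\le t<k$ and $n\ge Ak^3$. It is not optimal if $1\le t\le\lceil k/4\rceil$ and $n=\lfloor tk^2/3\rfloor$.*

For $t=1$, these theorems place the first failure between $2k$ and $k^2/3$. Our aim is to find it for every $t$.

Let $\operatorname{Li}_2(z)=\sum_{i\ge1}z^i/i^2$ and $\zeta=\pi^2/6$. We shall see that the system
$$e^{-u}+e^{-v}=1,\qquad u\operatorname{Li}_2(e^{-v})=v\left(\zeta-\frac{u^2}{2}\right)\tag{1.1}$$
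has exactly one positive solution, $u_*=0.9004\ldots$, $v_*=0.5215\ldots$. Put $a_*=\sqrt{\zeta+u_*^2/2}$ and
$$\rho=\frac{u_*}{v_*}=1.726\ldots,\qquad \omega=\frac1{4a_*\sqrt\rho}=0.132\ldots,$$
$$\kappa=\frac{\rho}{\rho-1}=2.376\ldots,\qquad \tau=\omega\kappa^{3/2}=0.486\ldots.$$
Define
$$T(K)=\kappa K+\tau\sqrt K\log K,\qquad M(N)=\frac N\rho+\omega\sqrt N\log N .$$
Our main result is the following.

**Theorem 1.3.** *There is an absolute constant $C_0$ with the following property. Let $1\le t<k\le n$, and write $K=k-t$ and $N=n-k$.*

(i) *If $N\le T(K)-C_0\sqrt K$, then $\mathcal S_t(n,k)$ is the unique largest $t$-intersecting subfamily of $\mathcal P(n,k)$.*

(ii) *If $T(K)+C_0\sqrt K\le N\le K^2$, then $\mathcal S_t(n,k)$ is not optimal.*

Hence, for large $k-t$, the least $n$ for which the star is not optimal is
$$k+\kappa(k-t)+\tau\sqrt{k-t}\,\log(k-t)+O(\sqrt{k-t}).$$
We do not treat the range $N>K^2$, and we do not determine the largest families in case (ii).

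Part (i) will be reduced to a statement about unrestricted partitions. Let $\varepsilon\in\{0,1\}$. A partition $\beta$ is an *$\varepsilon$-partner* of $\alpha$ if every part of $\beta$ is at least $3$ and no part of $\beta$ equals $\alpha_i+\varepsilon$ for a part $\alpha_i$ of $\alpha$. For example, $(6,3)$ is a $1$-partner of $(3,1)$, but not a $0$-partner.

**Theorem 1.4.** *There are absolute constants $C_1$ and $N_1$ with the following property. Let $\varepsilon\in\{0,1\}$, $N\ge N_1$ and $0\le m\le M(N)-C_1\sqrt N$. For every $\mathcal B\subseteq\mathcal P(m)$, at least $2|\mathcal B|$ partitions of $N$ are $\varepsilon$-partners of some member of $\mathcal B$.*

The bound on $m$ is sharp, and this leads to a result on injections.

**Theorem 1.5.** *Call a map $\Phi\colon\mathcal P(m)\to\mathcal P(N)$ disjoint if $\alpha$ and $\Phi(\alpha)$ never have a common part. There is an absolute constant $C_2$ such that, for $N\ge1$ and $m\ge 0$, a disjoint injection exists if $m\le M(N)-C_2\sqrt N$ and does not exist if $m\ge M(N)+C_2\sqrt N$.*

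To prove Theorem 1.4, we give each $\alpha$ a random partner and show that no partition of $N$ receives total probability more than $1/2$. The construction combines two known devices. One is Fristedt's model of independent geometric multiplicities [7]. The other is the coordinatewise coupling of two random sets as disjoint sets, which underlies the spectral approach to intersecting families in Friedgut [6]. The additional step is to let the parameters of the coupling depend on $\alpha$. They move along a curve on which the resulting bound agrees, up to a constant factor, with an explicit obstruction.

Section 2 studies this curve and collects the estimates that we quote. In Section 3 we construct the random partners and prove Theorem 1.4. Section 4 deduces Theorem 1.3(i) by dividing the partitions outside the star into classes and sending these classes into disjoint subsets of the star. Section 5 gives the families that prove Theorem 1.3(ii). Theorem 1.5 is derived in Section 6.

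## 2. The constant $\rho$

For $u>0$, define
$$v=-\log(1-e^{-u}),\qquad a=\sqrt{\zeta+\frac{u^2}2},\qquad b=\frac{av}{u},\qquad X=\frac ua,$$
and
$$\varphi(u)=\frac{2\zeta}{ab}-\frac{\operatorname{Li}_2(e^{-v})}{b^2}.\tag{2.1}$$
Thus
$$aX=u,\qquad bX=v,\qquad 1-\frac{X^2}2=\frac{\zeta}{a^2}.\tag{2.2}$$
Note that $a>1$. Since $b=v\sqrt{\zeta/u^2+1/2}$, we have $b'(u)<0$. Moreover, $b\to\infty$ as $u\to0$, and $b\to0$ as $u\to\infty$.

**Lemma 2.1.** *The system (1.1) has a unique positive solution, and $3/2<\rho<2$. On every compact subinterval of $(0,\infty)$ there is a constant $c>0$ such that*
$$\varphi(u)\le\rho-c(u-u_*)^2,\tag{2.3}$$
*with equality at $u=u_*$. Furthermore, for every $u>0$,*
$$a+\frac\zeta a+\int_0^\infty\log\max\{e^{-as},\,1-e^{-bs}\}\,ds=b\,\varphi(u).\tag{2.4}$$

*Proof.* The second equation of (1.1) says that $H(u)=0$, where
$$H(u)=\frac{2\zeta}u-u-\frac{2\operatorname{Li}_2(e^{-v})}{v}.$$
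Since $v$ decreases with $u$, we have $H'<0$. Direct evaluation gives $H(0.9)>0>H(0.91)$. So the solution is unique and $0.9<u_*<0.91$. As $u/v$ is increasing, we get $1.72<\rho<1.77$.

By (2.2), $\varphi(u)=\Psi(X,b)$, where
$$\Psi(X,b)=\frac{2\sqrt{\zeta(1-X^2/2)}}{b}-\frac{\operatorname{Li}_2(e^{-bX})}{b^2}.$$
We have $\frac{d}{dv}\operatorname{Li}_2(e^{-v})=\log(1-e^{-v})=-u$. Therefore, at the point $(X(u),b(u))$,
$$\frac{\partial\Psi}{\partial X}=-\frac ub+\frac ub=0,\qquad \frac{\partial\Psi}{\partial b}=-\frac{X}{b^2}H(u).$$
It follows that $\varphi'(u)=(-b'X/b^2)H(u)$, and the factor in front of $H(u)$ is positive. Hence $\varphi$ increases before $u_*$ and decreases after it, and $\varphi''(u_*)<0$. Substituting (1.1) into (2.1) gives $\varphi(u_*)=u_*/v_*=\rho$. This proves (2.3).

The two functions under the maximum in (2.4) cross at $s=X$. So the integral equals $-aX^2/2-\operatorname{Li}_2(e^{-v})/b$, and (2.4) follows from (2.2). ∎

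The next lemma relates the two thresholds $T$ and $M$.

**Lemma 2.2.** *Given $C'>0$ and $D\ge3$, there is a constant $C_0$ such that the following holds for all large $K$ and all $K\le N\le DK$.*

(i) *If $N\le T(K)-C_0\sqrt K$, then $N-K\le M(N)-C'\sqrt N$.*

(ii) *If $N\ge T(K)+C_0\sqrt K$, then $N-K-1\ge M(N)+C'\sqrt N$.*

*Proof.* Let $\psi(x)=x-M(x)=x/\kappa-\omega\sqrt x\log x$. Since $\rho>3/2$, we have $\kappa<3$, and so $\psi'(x)\ge1/3$ for large $x$. The relation $\tau=\omega\kappa^{3/2}$ gives $\psi(T(K))=K+O(\sqrt K)$. Both assertions now follow from the mean value theorem and $\sqrt N\le\sqrt{DK}$. ∎

We shall use the classical estimates (see [1, Chapters 5 and 6])
$$p(m)\sim\frac{e^{2\sqrt{\zeta m}}}{4\sqrt3\,m}\quad(m\to\infty),\qquad \prod_{i\ge1}\frac1{1-e^{-hi}}\sim\sqrt{\frac h{2\pi}}\;e^{\zeta/h}\quad(h\to0^+).\tag{2.5}$$

We also need two inequalities for a convergent sum $Y=\sum Y_i$ of independent random variables; see [9].

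* *The Berry–Esseen inequality.* If $Y$ has variance $\sigma^2$, then the distribution function of $(Y-\mathbb EY)/\sigma$ differs from the standard normal one by at most $C\sigma^{-3}\sum\mathbb E|Y_i-\mathbb EY_i|^3$.
* *The Kolmogorov–Rogozin inequality.* With $Q(Y,R)=\sup_z\Pr(z\le Y\le z+R)$,
$$Q(Y,R)\le C\Big(\sum_i\big(1-Q(Y_i,R)\big)\Big)^{-1/2}.\tag{2.6}$$

In both, $C$ is an absolute constant.

## 3. Proof of Theorem 1.4

In this section $N$ is large, $R=\sqrt{N/\rho}$, and $0\le m\le M(N)-C_1\sqrt N$ with $C_1\ge0$. The letters $c$ and $C$ denote positive absolute constants that may change from line to line. Neither they nor the implied constants depend on $C_1$.

By definition,
$$M(N)=R^2+\frac{R\log R}{2a_*}+O(R).\tag{3.1}$$
In particular, $m$ and $N$ are less than $2R^2$. So every partition of size at most $\max\{m,N\}$ has at most $2R$ different parts.

For $u>0$, put
$$x=e^{-a/R},\qquad y=e^{-b/R},\qquad q_i=\min\left\{1,\frac{y^i}{1-x^{i-\varepsilon}}\right\}\quad(i\ge3).$$
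Given a partition $\alpha$, call an integer $i$ *free* if $i\ge3$ and $i-\varepsilon$ is not a part of $\alpha$. We construct a random partition $\beta$ in which only free integers occur. Independently for each free $i$, let the multiplicity of $i$ in $\beta$ be
$$\begin{cases}0&\text{with probability }1-q_i,\\ r&\text{with probability }q_i(1-y^i)y^{i(r-1)}\quad(r\ge1).\end{cases}$$
Since $\sum q_i<\infty$, the partition $\beta$ is almost surely finite. It is an $\varepsilon$-partner of $\alpha$. Denote its distribution by $W_u(\alpha,\cdot)$.

We first show that $u$ can be chosen so that $|\beta|$ has a fair chance of falling just below $N$.

**Lemma 3.1.** *There are absolute constants $0<u_0<u_*<u_1$ and $L$ with the following property. Let $U$ be the set of points dividing $[u_0,u_1]$ into $\lceil\sqrt R\rceil$ equal intervals, endpoints included. For every $\alpha\in\mathcal P(m)$ there is $u(\alpha)\in U$ such that, under $W_{u(\alpha)}(\alpha,\cdot)$,*
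$$\Pr\big(6R\le N-|\beta|\le LR\big)\ge R^{-1/2}.\tag{3.2}$$

*Proof.* The mean of $|\beta|$ is
$$E(u)=\sum_{i\text{ free}}\frac{i\,q_i}{1-y^i}.$$
For fixed $u$, extending the sum to all $i\ge3$ gives
$$\frac{E(u)}{R^2}\le\int_0^\infty\frac{s}{1-e^{-bs}}\min\left\{1,\frac{e^{-bs}}{1-e^{-as}}\right\}ds+o(1).$$
As $u\to0$ we have $b\to\infty$ and $a>1$, so the integral tends to $0$ by dominated convergence.

On the other hand, $q_i\ge y^i$, the sequence $iy^i/(1-y^i)$ is decreasing, and at most $2R+2$ positive integers are not free. Hence
$$\frac{E(u)}{R^2}\ge\int_3^\infty\frac{s\,ds}{e^{bs}-1},$$
which tends to infinity with $u$. We may therefore fix $u_0<u_*<u_1$ so that $E(u_0)<N<E(u_1)$ for all large $N$ and all $\alpha\in\mathcal P(m)$.

For $u\in[u_0,u_1]$ we have
$$q_i\le Ce^{-ci/R},\qquad \frac{i}{1-y^i}\le i+CR.\tag{3.3}$$
On this interval, the logarithm of $iq_i/(1-y^i)$ is a Lipschitz function of $u$ with constant $C(1+i/R)$. Together with (3.3), this shows that $E(u)$ is Lipschitz with constant $CR^2$. So there is $u(\alpha)\in U$ with
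$$|E(u(\alpha))-N|\le CR^{3/2}.\tag{3.4}$$

Take $u=u(\alpha)$, and let $Y_i$ be the sum of the parts of $\beta$ equal to $i$. For $\ell=2,3$ we have $\mathbb EY_i^\ell\le \ell!\,q_i\big(i/(1-y^i)\big)^\ell$. Thus (3.3) yields
$$\sum\mathbb EY_i^2\le CR^3,\qquad \sum\mathbb EY_i^3\le CR^4.$$
At least $R$ integers in $(2R,6R]$ are free. For each of them, $Y_i$ takes each of the values $i$ and $2i$ with probability at least $c$. Consequently, the variance $\sigma^2$ of $|\beta|$ satisfies $cR^3\le\sigma^2\le CR^3$, and the error in the Berry–Esseen inequality is at most $CR^{-1/2}$.

If $R\ge L^2$, then by (3.4) the interval $[N-LR,\,N-6R]$ lies within $C\sigma$ of the mean, with $C$ independent of $L$. Its probability is therefore at least $(c(L-6)-C)R^{-1/2}$. A sufficiently large $L$ gives (3.2). ∎

The next lemma bounds the total probability received by one partition.

**Lemma 3.2.** *If $u\in[u_0,u_1]$ and $N-LR\le|\beta|\le N$, then*
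$$\sum_{\alpha\in\mathcal P(m)}W_u(\alpha,\beta)\le Ce^{-C_1}R^{-3/2}\exp\big(-cR(u-u_*)^2\big).$$

*Proof.* Let $\boldsymbol\alpha$ be a random partition of unrestricted size whose multiplicities $A_1,A_2,\ldots$ are independent, with $\Pr(A_j=r)=(1-x^j)x^{jr}$. Then
$$\Pr(\boldsymbol\alpha=\alpha)=\frac{x^{|\alpha|}}{Z},\qquad Z=\prod_{j\ge1}\frac1{1-x^j}.$$
Draw $\boldsymbol\beta$ from $W_u(\boldsymbol\alpha,\cdot)$, and let $B_i$ be its multiplicities. The pairs $(A_{i-\varepsilon},B_i)$ for $i\ge3$ are independent of each other and of the remaining $A_j$, which include $A_1$. We have
$$\sum_{\alpha\in\mathcal P(m)}W_u(\alpha,\beta)=Zx^{-m}\,\Pr(\boldsymbol\beta=\beta)\,\Pr\big(|\boldsymbol\alpha|=m\mid\boldsymbol\beta=\beta\big).\tag{3.5}$$
We may assume that $\Pr(\boldsymbol\beta=\beta)>0$, and we estimate the two probabilities in turn.

By construction, $\Pr(B_i\ge1)=\min\{y^i,1-x^{i-\varepsilon}\}$. Hence
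$$\Pr(B_i=0)=\max\{1-y^i,x^{i-\varepsilon}\},\qquad \Pr(B_i=r)\le(1-y^i)y^{ir}\quad(r\ge1),$$
and so
$$\Pr(\boldsymbol\beta=\beta)\le y^{|\beta|}\prod_{i\ge3}\max\{1-y^i,x^{i-\varepsilon}\}.$$
Let $I$ be the integral in (2.4). Its integrand has total variation $2u$, so for $\varepsilon=0$ the logarithm of the product is $RI+O(1)$. Passing to $\varepsilon=1$ affects only the factors with $i\le XR+1$, and changes the logarithm of each by at most $a/R$. Since $|\beta|\ge\rho R^2-LR$, we obtain in both cases
$$\Pr(\boldsymbol\beta=\beta)\le C\exp\big(R(I-b\rho)\big).\tag{3.6}$$

Now condition on $\boldsymbol\beta=\beta$. The variables $A_j$ remain independent, and the distribution of $A_1$ is unchanged. At least $R$ integers $i\in(2R,6R]$ are not parts of $\beta$. The event $A_{i-\varepsilon}\ge1$ forces $B_i=0$. So for each such $i$ and for $r=1,2$,
$$\Pr(A_{i-\varepsilon}=r\mid B_i=0)\ge\Pr(A_{i-\varepsilon}=r)\ge c.$$
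Since $i-\varepsilon>R$, inequality (2.6) shows that $Y=|\boldsymbol\alpha|-A_1$ satisfies $Q(Y,R)\le CR^{-1/2}$ under the conditional distribution. Grouping the values of $A_1$ into intervals of length $R$, we get
$$\Pr\big(|\boldsymbol\alpha|=m\mid\boldsymbol\beta=\beta\big)\le(1-x)\sum_{\ell\ge0}x^{\ell R}\,Q(Y,R)\le CR^{-3/2}.\tag{3.7}$$

By (2.5), $Z\le CR^{-1/2}e^{\zeta R/a}$. Insert this bound, (3.6) and (3.7) into (3.5), and apply (2.4). The result is
$$\sum_{\alpha\in\mathcal P(m)}W_u(\alpha,\beta)\le CR^{-2}\exp\left(Rb\big(\varphi(u)-\rho\big)+\frac{a(m-R^2)}R\right).$$
By (2.3), (3.1) and the bound on $m$, the exponent is at most
$$-cR(u-u_*)^2+\frac12\log R+C|u-u_*|\log R-C_1+O(1).$$
The third term is at most $\frac c2R(u-u_*)^2+O(1)$, and the lemma follows. ∎

It remains to make the size of the partner exactly $N$.

*Proof of Theorem 1.4.* For $\alpha\in\mathcal P(m)$, we choose a random partition $\gamma$ of $N$ in two steps.

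1. Draw $\beta$ from $W_{u(\alpha)}(\alpha,\cdot)$, conditioned on the event in (3.2).
2. Choose uniformly an ordered pair $(d_1,d_2)$ of free integers with $d_1+d_2=N-|\beta|$, and adjoin these two parts to $\beta$.

In the second step there are at least $6R-5-4R\ge R$ admissible pairs. The resulting partition $\gamma$ is an $\varepsilon$-partner of $\alpha$. Denote its distribution by $V(\alpha,\cdot)$.

A given $\gamma\in\mathcal P(N)$ has at most $2R$ different parts, so it arises from at most $4R^2$ triples $(\beta,d_1,d_2)$. By Lemmas 3.1 and 3.2,
$$\sum_{\alpha\in\mathcal P(m)}V(\alpha,\gamma)\le4R^2\cdot R^{1/2}\cdot R^{-1}\cdot Ce^{-C_1}R^{-3/2}\sum_{u\in U}e^{-cR(u-u_*)^2}.$$
The powers of $R$ cancel. The last sum is bounded, because the spacing of $U$ is of order $R^{-1/2}$. Choose $C_1$ so large that the right-hand side is at most $1/2$.

Let $\mathcal G$ be the set of partitions of $N$ that are $\varepsilon$-partners of some member of $\mathcal B$. Then
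$$|\mathcal B|=\sum_{\alpha\in\mathcal B}\sum_{\gamma\in\mathcal G}V(\alpha,\gamma)\le\frac{|\mathcal G|}2,$$
as required. ∎

## 4. Proof of Theorem 1.3(i)

For any bounded range of $K$, both parts of Theorem 1.3 are vacuous once $C_0$ is large enough. So in this section and the next we may assume that $K$ is large.

Let $\mathcal A\subseteq\mathcal P(n,k)$ be $t$-intersecting. We divide $\mathcal A\setminus\mathcal S_t(n,k)$ into classes $\mathcal A_1,\ldots,\mathcal A_t$, where $\mathcal A_s$ consists of the members with exactly $t-s$ ones.

A partition $\lambda\in\mathcal A_s$ has $K+s$ parts greater than $1$. Deleting the first two columns of its Ferrers diagram leaves a partition $\alpha(\lambda)$ of $N-K-s$. The map $\lambda\mapsto\alpha(\lambda)$ is injective on $\mathcal A_s$. In particular, $\mathcal A_s$ is empty unless $s\le N-K$.

To keep the images of the classes apart, list all pairs of nonnegative integers in order of weakly increasing sum:
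$$(e_1,f_1)=(0,0),\quad(e_2,f_2)=(1,0),\quad(e_3,f_3)=(0,1),\quad\ldots.$$
If $e_s+f_s=h$, then $s\ge h(h+1)/2+1$. Therefore
$$e_s+f_s\le\min\{s-1,\sqrt{2s}\}.\tag{4.1}$$
Let $\mathcal T_s$ be the set of members of the star with exactly $e_s$ twos and $f_s$ threes. These sets are pairwise disjoint.

**Lemma 4.1.** *If $N\le T(K)-C_0\sqrt K$ and $C_0$ is large enough, then $|\mathcal T_s\setminus\mathcal A|\ge2|\mathcal A_s|$ for $1\le s\le t$.*

*Proof.* We may assume that $\mathcal A_s$ is not empty. Then $K<N\le3K$ and $s\le N$. Put $N'=N-e_s-2f_s$. By (4.1), $0\le N-N'\le3\sqrt N$, and hence $M(N)-M(N')\le3\sqrt N$. Lemma 2.2(i) with $C'=C_1+3$ gives
$$N-K-s\le M(N')-C_1\sqrt{N'}.$$
By Theorem 1.4, at least $2|\mathcal A_s|$ partitions $\beta$ of $N'$ are $1$-partners of $\alpha(\lambda)$ for some $\lambda\in\mathcal A_s$.

Given such a $\beta$, add $1$ to each of its parts, and adjoin $e_s$ twos and $f_s$ threes. Since the parts of $\beta$ are at least $3$, the number of parts so far is at most
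$$\frac N3+\sqrt{2N}\le K.$$
Here we used $N\le T(K)$ and $\kappa<3$. Now adjoin ones until there are $k$ parts. The resulting partition $\mu$ has size $k+N=n$ and has at least $t$ ones. Thus $\mu\in\mathcal T_s$. Moreover, $\beta$ can be recovered from the parts of $\mu$ that are at least $4$.

Let $\lambda\in\mathcal A_s$ be such that $\beta$ is a $1$-partner of $\alpha=\alpha(\lambda)$. The partitions $\lambda$ and $\mu$ share exactly $t-s$ ones. By (4.1), they share at most $s-1$ parts equal to $2$ or $3$. A common part of size at least $4$ would give $\alpha_i+2=\beta_j+1$ for some $i$ and $j$, which is impossible for a $1$-partner. Hence $\lambda$ and $\mu$ have at most $t-1$ common parts, and $\mu\notin\mathcal A$. ∎

To illustrate the construction, take $n=16$, $k=6$, $t=2$ and $\lambda=(5,3,2,2,2,2)$. Here $s=2$, $\alpha(\lambda)=(3,1)$ and $N'=9$. The $1$-partner $\beta=(6,3)$ gives $\mu=(7,4,2,1,1,1)$, which has only one part in common with $\lambda$.

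*Proof of Theorem 1.3(i).* Summing Lemma 4.1 over $s$ gives
$$|\mathcal S_t(n,k)\setminus\mathcal A|\ge2\,|\mathcal A\setminus\mathcal S_t(n,k)|.$$
Therefore $|\mathcal A|\le|\mathcal S_t(n,k)|-|\mathcal A\setminus\mathcal S_t(n,k)|$. If $|\mathcal A|\ge|\mathcal S_t(n,k)|$, then $\mathcal A$ is contained in the star and so equals it. ∎

## 5. Proof of Theorem 1.3(ii)

We use partition analogues of the set families in Frankl's degree version of the Erdős–Ko–Rado theorem [5]. For $1\le j\le K$, define two subsets of $\mathcal P(n,k)$:

* $\mathcal B_j$ consists of the partitions that have exactly $t-1$ ones and contain each of $2,3,\ldots,j+1$;
* $\mathcal L_j$ consists of the members of the star that contain none of $2,3,\ldots,j+1$.

The family $(\mathcal S_t(n,k)\setminus\mathcal L_j)\cup\mathcal B_j$ is $t$-intersecting. Indeed, a member of $\mathcal B_j$ shares with any other member $t-1$ ones and at least one of $2,\ldots,j+1$. So it suffices to find $j$ with $|\mathcal B_j|>|\mathcal L_j|$.

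Let $P(m,\ell)$ count the partitions of $m$ into at most $\ell$ parts. Remove from a member of $\mathcal B_j$ its ones and one copy of each of $2,\ldots,j+1$, and subtract $2$ from every remaining part. This gives
$$|\mathcal B_j|=P\left(N-K-1-\binom j2,\;K+1-j\right).\tag{5.1}$$
Deleting the first column identifies $\mathcal L_j$ with the partitions of $N$ into at most $K$ parts, all greater than $j$. In particular, $|\mathcal L_j|\le r(N,j)$, where $r(N,j)$ counts all partitions of $N$ into parts greater than $j$.

Dixmier and Nicolas [4] studied the asymptotic behaviour of $r(N,j)$. We need only an upper bound, which we prove directly.

**Lemma 5.1.** *Let $R=\sqrt{N/\rho}$ and $j=\lfloor u_*R/a_*\rfloor$. There is an absolute constant $C_3$ such that, for all large $N$ and all $m\ge M(N)+C_3\sqrt N$,*
$$p\left(m-\binom{j+1}2\right)>2\,r(N,j).$$

*Proof.* Take $u=u_*$ in Section 2, so that $j=\lfloor XR\rfloor<2R$, and put $y=e^{-b/R}$. Comparison with an integral gives
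$$Z':=\prod_{i>j}\frac1{1-y^i}\le C\exp\left(\frac{R\operatorname{Li}_2(e^{-v})}{b}\right).$$
Consider the random partition into parts greater than $j$ that takes the value $\beta$ with probability $y^{|\beta|}/Z'$. Its multiplicities are independent. Applying (2.6) to the parts in $(2R,6R]$, we find that
$$\sum_{N\le N'\le N+R}r(N',j)\,y^{N'}\le CR^{-1/2}Z'.$$
Adding $1$ to the largest part shows that $r(N',j)$ is nondecreasing for $N'\ge1$. Hence
$$r(N,j)\le CR^{-3/2}y^{-N}Z'\le CR^{-3/2}e^{2\zeta R/a}.\tag{5.2}$$
The last step uses (2.1) and $\varphi(u_*)=\rho$.

Since $p$ is nondecreasing, we may take $m=\lceil M(N)+C_3\sqrt N\rceil$. By (2.2) and (3.1),
$$m-\binom{j+1}2=\frac{\zeta R^2}{a^2}+\frac{R\log R}{2a}+C_3\sqrt\rho\,R+O(R).$$
For fixed $C_3$ and large $N$, the first formula in (2.5) now yields
$$p\left(m-\binom{j+1}2\right)\ge c\,e^{C_3}R^{-3/2}e^{2\zeta R/a},$$
with $c$ independent of $C_3$. Comparing this with (5.2) and taking $C_3$ large proves the lemma. ∎

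When $N$ is much larger than $K$, the bound on the number of parts must be taken into account. For $w>0$, let $z=z(w)\in(0,1)$ be the solution of
$$w\sqrt{\operatorname{Li}_2(z)}=-\log(1-z),$$
and put $g(w)=2\sqrt{\operatorname{Li}_2(z)}-w\log z$. The function $z(w)$ is increasing. Also $z(1)>1/2$, because $\log^22<1/2<\operatorname{Li}_2(1/2)$. We quote the following consequence of Szekeres' formula.

**Theorem 5.2** (Szekeres [10]; see also Canfield [3]). *Let $G(m,\ell)=\sqrt m\,g(\ell/\sqrt m)$. As $m\to\infty$, uniformly for $\ell\ge\sqrt m/2$,*
$$\log P(m,\ell)=G(m,\ell)+O(\log m).$$

Differentiation gives $g'(w)=-\log z(w)$. Thus, with $z=z(\ell/\sqrt m)$,
$$\frac{\partial G}{\partial\ell}=-\log z,\qquad \frac{\partial G}{\partial m}=\sqrt{\frac{\operatorname{Li}_2(z)}m}\le\sqrt{\frac\zeta m}.\tag{5.3}$$

**Lemma 5.3.** *There are absolute constants $D\ge4$ and $\eta>0$ such that, for large $K$ and $DK\le N\le K^2$, we have $|\mathcal B_j|>|\mathcal L_j|$ with $j=\lfloor\eta\sqrt N\rfloor$.*

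*Proof.* Fix $z_0$ with $1/2<z_0<z(1)$, and put $\delta=\log\big(z_0/(1-z_0)\big)>0$. Choose $0<\eta<\min\{1/4,\delta/8\}$ so small that
$$z(1-\eta)\ge z_0,\qquad z(1)e^{-2\eta}\ge z_0.$$
Then choose $D\ge\max\{4,8/(\delta\eta)\}$.

Let $z=z(K/\sqrt N)\ge z(1)$ and $h=\sqrt{\operatorname{Li}_2(z)/N}$, so that $hj\le2\eta$. Weighting each partition $\beta$ with $\ell$ parts by $z^{\ell}e^{-h|\beta|}$, we obtain
$$|\mathcal L_j|\le z^{-K}e^{hN}\prod_{i>j}\frac1{1-ze^{-hi}}.$$
The logarithm of the product is at most
$$-\int_j^\infty\log(1-ze^{-hs})\,ds=\frac{\operatorname{Li}_2(z)}h+\int_0^j\log(1-ze^{-hs})\,ds.$$
Since $ze^{-hs}\ge z_0$ on $[0,j]$, it follows that
$$\log|\mathcal L_j|\le G(N,K)+j\log(1-z_0).\tag{5.4}$$

To estimate (5.1), start from $G(N,K)$. First lower the second argument to $K+1-j$. Along the way $\ell/\sqrt N\ge1-\eta$, so by (5.3) this lowers $G$ by at most $-j\log z_0$. Next lower the first argument by
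$$K+1+\binom j2\le\left(\frac1D+\eta^2\right)N\le\frac N2.$$
By (5.3), this lowers $G$ by at most $2(1/D+\eta^2)\sqrt N\le\delta\eta\sqrt N/2$. Theorem 5.2 therefore gives
$$\log|\mathcal B_j|\ge G(N,K)+j\log z_0-\frac{\delta\eta}2\sqrt N-O(\log N).$$
This exceeds the right-hand side of (5.4) by at least $\delta\eta\sqrt N/2-O(\log N)$, which is positive for large $K$. ∎

*Proof of Theorem 1.3(ii).* By Lemma 5.3, we may assume that $T(K)+C_0\sqrt K\le N\le DK$. Put $m=N-K-1$. If $C_0$ is large enough, Lemma 2.2(ii) gives $m\ge M(N)+C_3\sqrt N$.

Take $j$ as in Lemma 5.1, and let $m'=m-\binom j2$. For large $K$ we have $j\le K/2$. Deleting the first column shows that at most $m'\,p(m'-\lceil K/2\rceil)$ partitions of $m'$ have more than $K/2$ parts, where $p$ vanishes at negative arguments. Since $m'\le DK$, it follows from (2.5) that this number is at most $p(m')/2$ for large $K$. By (5.1) and Lemma 5.1,
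$$|\mathcal B_j|\ge\frac{p(m')}2\ge\frac12\,p\left(m-\binom{j+1}2\right)>r(N,j)\ge|\mathcal L_j|.$$
Hence the star is not optimal. ∎

## 6. Connection to disjoint injections

Theorem 1.4 and Lemma 5.1 show where Hall's condition holds and where it fails, and this gives Theorem 1.5.

*Proof of Theorem 1.5.* Suppose first that $N$ is large, and let $C_2\ge\max\{C_1,C_3\}$. Join $\alpha\in\mathcal P(m)$ to $\beta\in\mathcal P(N)$ when they have no common part. A disjoint injection is the same as a matching in this bipartite graph that covers $\mathcal P(m)$.

If $m\le M(N)-C_2\sqrt N$, then Theorem 1.4 with $\varepsilon=0$ verifies Hall's condition. So a disjoint injection exists.

If $m\ge M(N)+C_2\sqrt N$, take $j$ as in Lemma 5.1. Exactly $p\big(m-\binom{j+1}2\big)$ partitions of $m$ contain each of $1,2,\ldots,j$. Together they have at most $r(N,j)$ neighbours. By Lemma 5.1, no disjoint injection exists.

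For the finitely many remaining values of $N$, enlarge $C_2$ so that the first hypothesis forces $m<0$ and the second forces $m>N$. The first case is then vacuous. In the second case $p(m)>p(N)$, so there is no injection at all. ∎
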